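# The Foias–Saut expansion: remainder bounds uniform in the order, and generic divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every Leray–Hopf solution of the periodic three-dimensional Navier–Stokes equations with potential force has a long-time expansion $\sum q_n(t)e^{-nt}$. Hoang and Martinez proved that it holds, at each fixed order, in each fixed Gevrey space. We prove one remainder estimate valid for all orders and all Gevrey radii at once. It shows that a suitable truncation has doubly exponentially small error. We then prove that for generic initial data, including arbitrarily small analytic data, the series diverges at every time.

## 1. Introduction

On $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$, consider
$$u'+Au+B(u,u)=0,\qquad A=-\Delta,\quad B(u,v)=\mathbb P(u\cdot\nabla v).\tag{1.1}$$
All fields are divergence-free with mean zero, and $\mathbb P$ is the Leray projection. Write $S(t)$ for the solution map. Let $\mathcal R\subset H^1$ be the open set of real data with global regular solutions. Put
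$$\|u\|_\sigma=\sum_{k\ne0}e^{\sigma|k|}|\hat u(k)|.$$
The norm of the Gevrey space $G_{\alpha,\sigma}=D(A^\alpha e^{\sigma A^{1/2}})$ is at most $C_\alpha\|u\|_{\sigma+1}$.

### Known results

Foias and Saut [FS] proved that each regular solution has unique polynomials $q_n(t)$, with values in trigonometric polynomials, such that
$$u(t)\sim\sum_{n\ge1}q_n(t)e^{-nt}\qquad(t\to\infty)\tag{1.2}$$
in all Sobolev spaces. Hoang and Martinez [HM] extended this to Leray–Hopf solutions and Gevrey spaces. They showed that the remainder after $N$ terms is $O(e^{-(N+\varepsilon)t})$ in $G_{\alpha,\sigma}$, for fixed $N,\alpha,\sigma$ and $\varepsilon<1$. Liu, Lu and Shi [LLS, §3] obtained remainder estimates uniform over a complex ball of data, with constants depending on the order.

Foias, Hoang, Olson and Ziane gave sufficient conditions for convergence of (1.2) [FHOZ1], and studied the associated normal form in weighted spaces [FHOZ2]. The question of when (1.2) converges is posed in the survey [FHS]. To my knowledge, no solution of (1.1) with a divergent expansion was known.

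### New results

**Theorem 1.** There are absolute constants $C,c>0$ with the following property. Let $u$ be a Leray–Hopf solution, and set $T=C+\log^+\|u(0)\|_{L^2}$. For all $N\ge1$, $\sigma\ge0$ and $t$ with $\tau:=t-T-\sigma\ge0$,
$$\Big\|u(t)-\sum_{n=1}^Nq_n(t)e^{-nt}\Big\|_\sigma\le\big(C(N+\tau)\big)^Ne^{-(N+1)\tau}.\tag{1.3}$$
If $\tau$ exceeds an absolute constant and $N=\lfloor ce^\tau\rfloor$, the left side is at most $\exp(-ce^\tau)$.

Fixing $N$ and $\sigma$ recovers the main theorem of [HM]. Here both may grow with $t$.

**Theorem 2.** There is a universal constant $\gamma\in(0,1]$ with the following properties.

(a) For every Leray–Hopf solution and every $t\in\mathbb R$,
$$\limsup_{n\to\infty}\frac{\log\|q_n(t)\|_{L^2}}{n\log n}\le\gamma.\tag{1.4}$$

(b) Let $G=G_{\alpha,\sigma}$ with $\alpha\ge\frac12$ and $\sigma\ge0$. For all data in a dense $G_\delta$ subset of $\mathcal R\cap G$, in the topology of $G$, equality holds in (1.4) for every $t\in\mathbb R$. For these data, the series (1.2) diverges at every time, even in the sense of distributions.

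Consequently the factor $N^N$ in (1.3) cannot be replaced by $N^{\gamma'N}$ with $\gamma'<\gamma$. I do not determine the value of $\gamma$, and the divergence proof does not cover two-dimensional flows.

Section 2 makes the Foias–Saut induction quantitative. Section 3, the main part, finds a Taylor coefficient of $q_n$, as a function of the data, whose highest power of $t$ can be computed without cancellation. Section 4 passes to generic real data. The use of potential theory for this purpose goes back to Il'yashenko and Pérez-Marco [PM].

## 2. Proof of Theorem 1

Incompressibility gives
$$|\widehat{B(u,v)}(k)|\le|k|\sum_l|\hat u(l)|\,|\hat v(k-l)|.\tag{2.1}$$
Let $\mathcal D$ be the ball of *complex* data with $\|u_0\|_0<1/12$. In the spirit of [FT, ALN], use the norm $\sum_k\sup_{t\ge0}e^{t|k|}|\hat u(k,t)|$.

The bilinear Duhamel operator has norm at most $3$ in this norm. For $|k|>1$, its multiplier is $|k|/(|k|^2-|k|)<3$. For $|k|=1$, the product decays like $e^{-2t}$, so the multiplier is at most $1$. Picard iteration therefore gives a solution, holomorphic in $u_0\in\mathcal D$, with
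$$\sum_k\sup_{t\ge0}e^{t|k|}|\hat u(k,t)|\le1.\tag{2.2}$$

For a polynomial $p$, define
$$I_dp=\sum_{i\ge0}(-1)^id^{-i-1}p^{(i)}\quad(d\ne0),\qquad I_0p(t)=\int_0^tp.$$
Then $(\partial_t+d)I_dp=p$. For $d>0$ we have $I_dp(t)=\int_0^\infty e^{-ds}p(t-s)\,ds$. For $d<0$ we have $I_dp(t)=-\int_0^\infty e^{ds}p(t+s)\,ds$.

**Proposition 3.** For $u_0\in\mathcal D$, the solution has a unique expansion (1.2), and (1.3) holds with $T=0$. The polynomial $q_n$ is holomorphic in $u_0$, has degree less than $n$, and has Fourier support in $|k|\le n$. Moreover,
$$q_n'+(A-n)q_n=-\sum_{m=1}^{n-1}B(q_m,q_{n-m}),\qquad \max_{0\le t\le1}\|q_n(t)\|_0\le(Cn)^n.\tag{2.3}$$

*Proof.* Fix $N$, $\sigma$ and $0<\mu\le1/(2N+2)$. Put $\lambda_n=n(1-\mu)$, so that $n-\frac12\le\lambda_n<n$ for $n\le N+1$. Define
$$[v]_n=\sum_ke^{\sigma|k|}\sup_{s\ge0}e^{\lambda_ns}|\hat v(k,s)|,\qquad
\langle p\rangle_n=\sum_ke^{\sigma|k|}\sup_{s\in\mathbb R}e^{-n\mu|s|}|\hat p(k,s)|.$$
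By (2.2), the shifted solution $v_1(s)=u(s+\sigma+\log\frac1\mu)$ satisfies $[v_1]_1\le\mu$.

We inductively construct polynomials $p_n$ solving the differential equation in (2.3). Set
$$v_{n+1}=v_n-e^{-ns}p_n,\qquad x_n=[v_n]_n,\qquad y_n=\langle p_n\rangle_n.$$
Suppose $p_1,\dots,p_{n-1}$ have been constructed, where $n\le N$. Obtain $\pi_n$ by applying $I_{|k|^2-n}$ to each Fourier mode of $-\sum_{m<n}B(p_m,p_{n-m})$.

With the weight $e^{-n\mu|s|}$, the norm of $I_d$ is at most $2/|d|$ for integers $d\ne0$, and at most $1/(n\mu)$ for $d=0$. If $d=|k|^2-n\neq0$, then $|k|\le(n+1)|d|$. So (2.1) gives
$$\langle\pi_n\rangle_n\le\mu^{-1}\sum_{m<n}y_my_{n-m}.$$

The function $\tilde v=v_n-e^{-ns}\pi_n$ solves
$$\tilde v'+A\tilde v=g:=-B(v_n,v_1)-\sum_{m<n}B(e^{-ms}p_m,v_{n+1-m}).$$
Let $p_n=\pi_n+\xi_n$, where $\xi_n$ is supported on $|k|^2=n$ and is given there by
$$\hat\xi_n(k)=\hat{\tilde v}(k,0)+\int_0^\infty e^{ns}\hat g(k,s)\,ds.$$
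For $|k|^2\le n$ we then have
$$\hat v_{n+1}(k,s)=-\int_s^\infty e^{-|k|^2(s-s')}\hat g(k,s')\,ds'.$$
When $|k|^2<n$, this follows from $[\tilde v]_n<\infty$. For $|k|^2>n$ we use the forward Duhamel formula.

For all $k$,
$$\frac{|k|}{\big||k|^2-\lambda_{n+1}\big|}\le\frac2\mu,$$
because the denominator equals $(n+1)\mu$ if $|k|^2=n+1$, and is at least $\frac12$ otherwise. Hence
$$\max(y_n,x_{n+1})\le x_n+\langle\pi_n\rangle_n+\frac2\mu\Big(x_1x_n+\sum_{m<n}y_mx_{n+1-m}\Big).$$
With $z_0=1$ and $z_n=\max(y_n,x_{n+1})/\mu$, we obtain
$$z_n\le3z_{n-1}+3\sum_{m=1}^{n-1}z_mz_{n-m}.$$
The equation $Z=3w(1+Z)+3Z^2$ has an analytic solution with $Z(0)=0$, and its Taylor coefficients majorize $z_n$ for $n\geq1$. Thus $z_n\le C^n$ with $C$ absolute.

Define $q_n(t)e^{-nt}=p_n(s)e^{-ns}$, where $s=t-\sigma-\log\frac1\mu$. Since $\lambda_{N+1}>N$, these polynomials are determined by $u$ and do not depend on $N,\sigma,\mu$. Holomorphy and the bounds on degree and support follow inductively from the formulas.

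Now fix $\tau=t-\sigma\ge0$ and choose $1/\mu=2N+2+\tau$. Then $\mu|s|\le1$, so
$$\|q_n(t)e^{-nt}\|_\sigma\le\mu(eC)^ne^{-ns}\qquad(n\le N).\tag{2.4}$$
The remainder is at most
$$\mu C_1^Ne^{-(N+1)s}=C_1^N\mu^{-N}e^{-(N+1)\tau}.$$
For $s\ge0$, this follows from the bound on $x_{N+1}$. For $s<0$, it follows from (2.4) and $\|u(t)\|_\sigma\le e^{-\tau}=\mu e^{-s}$. This proves (1.3). Taking $n=N$ and $\sigma=0$ in (2.4) proves the bound in (2.3). ∎

*Proof of Theorem 1.* By [HM, Theorem 2.4] and its explicit constants, a Leray–Hopf solution is regular for $t\ge C+\log^+\|u(0)\|_{L^2}$ and satisfies there
$$\|u(t)\|_{G_{1/2,2}}\le C\max(1,\|u(0)\|_{L^2})e^{-t}.$$
After enlarging $C$, we have $u(T)\in\mathcal D$. By uniqueness, Proposition 3 applies to $u(T+\cdot)$ and gives (1.3).

Take $c=1/(2eC)$ and $N=\lfloor ce^\tau\rfloor$. For large $\tau$ we have $1\le\tau\le N$, so (1.3) is at most $e^{-N-\tau}\le\exp(-ce^\tau)$. ∎

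## 3. A superexponentially large coefficient

**Proposition 4.** There is $c>0$ such that, for infinitely many $n$, some $u_0\in\mathcal D$ has a polynomial $q_n$ with a coefficient of $\|\cdot\|_0$-norm at least $n^{cn}$.

Fix $r=32$. We work on the torus of period $128\pi$, with frequencies $k=(b,y,K)\in\frac1{64}\mathbb Z^3$, and rescale at the end.

Let $\eta>0$ be a small absolute constant, and let $H$ be an integer that is large in terms of $\eta$. Implied constants are independent of both. Put
$$M=\lfloor\eta H\rfloor,\qquad \ell=M(M+1),\qquad y_*=\frac{r(r-1)}{2(r+1)}H^2.$$
Choose $y_0\in\frac1{2r}+r\mathbb Z$ with $y_0=y_*+O(1)$, and set $K_0=\lceil r(H+1)y_0\rceil\asymp H^3$.

The mechanism is as follows. A wave of frequency about $H^3$ interacts about $H^6$ times with a shear flow. Each interaction multiplies its amplitude by about $H^3$ and divides it by at most $H^2$. Congruences will ensure that no other pattern of interactions produces as high a power of $t$.

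### 3.1. A resonant path

We use the following frequencies $e$, called *letters*, with polarizations $\zeta_e\perp e$. In the table, $h$ is an integer.

| Letter | $e$ | $\zeta_e$ |
|---|---|---|
| seed | $(\frac12,y_0,K_0)$ | $(0,1,-y_0/K_0)$ |
| shear | $(\pm1,0,0)$ | $(0,0,1)$ |
| X-hop | $(h,\frac1r,0)$ | $(0,0,1)$ |
| Y-hop | $(h,\frac1r+r,0)$ | $(0,0,1)$ |
| Z-hop | $(h,\frac1r-rH,1)$ | $(0,(rH-\frac1r)^{-1},1)$ |

Let $\beta$ be a multiset of letters containing the seed at most once. Write $k_\beta=\sum_{e\in\beta}e$ and $\lambda_\beta=\sum_{e\in\beta}|e|^2$, and let $j$ be its number of hops.

Modulo $1$, the number $2e\cdot e'$ equals $2/r^2$ for two hops, $1/r^2$ for a hop and the seed, and $0$ if either letter is a shear. Therefore
$$r^2(|k_\beta|^2-\lambda_\beta)\equiv F(\beta)\pmod{r^2},\qquad
F(\beta)=\begin{cases}j^2&\text{if $\beta$ contains the seed},\\ j(j-1)&\text{otherwise.}\end{cases}\tag{3.1}$$

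Starting from the seed, we add letters in two kinds of groups and track their sum $(b,y,K)$.

A *ladder* starts at $|b|=\frac12$. For $i=1,\dots,M$, it adds $2i$ equal shears, taking $b$ from $\pm(i-\frac12)$ to $\mp(i+\frac12)$. Each such run preserves $|k|^2-\lambda$. A ladder contains $\ell$ shears.

A *Y-block* consists of $r-1$ X-hops and one Y-hop. A *Z-block* consists of $r-1$ X-hops and one Z-hop. They change $(y,K)$ by $(r+1,0)$ and $(1-rH,1)$, respectively.

A block is *balanced* if it takes $|b|=M+\frac12$ to $|b|=\frac12$ and preserves $|k|^2-\lambda$. Write its letters as $(h_i,\kappa_i)$ with $\kappa_i\in\mathbb R^2$. Then balance means
$$\sum h_i=\pm\tfrac12-b,\qquad\sum h_i^2=Q-\ell,\tag{3.2}$$
where $Q=2(y,K)\cdot\sum\kappa_i+2\sum_{i<i'}\kappa_i\cdot\kappa_{i'}$. The computation behind (3.1) shows that $Q$ is an integer whenever the number of preceding hops is a multiple of $r$. For the two block types,
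$$Q_Y=2(r+1)y+O(1),\qquad Q_Z=2K-2(rH-1)y+O(H).\tag{3.3}$$

**Lemma 5.** There is a sequence
$$\text{seed, ladder, block, ladder, }\dots\text{, block, ladder}\tag{3.4}$$
with $J\asymp\eta H^4$ blocks, all balanced, of which $\lfloor\eta H^3\rfloor$ are Z-blocks. Its X-hops have $h=H(1+O(\eta))$. Its other hops have $h=-(r-1)H(1+O(\eta))$.

*Proof.* We first choose the block types. Put $D=K-r(H+1)y$, so that initially $0\le D<1$. Use a Z-block when $D<0$, and a Y-block otherwise. Stop after $\lfloor\eta H^3\rfloor$ Z-blocks.

A Y-block decreases $D$ by an amount $\asymp H$. A Z-block increases it by an amount $\asymp H^2$. Thus $D=O(H^2)$ throughout, and $D=O(H)$ before each Z-block. Since $K=K_0+O(\eta H^3)$, it follows that $y=y_*(1+O(\eta))$ throughout. Summing the changes in $y$ gives $J\asymp\eta H^4$.

Since $Q_Z=2(r+1)y+2D+O(H)$, at every block we have
$$Q-\ell=r(r-1)H^2(1+O(\eta)).$$

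To solve (3.2), choose the sign so that $s=\pm\frac12-b$ has the parity of $Q-\ell$. Put
$$\phi(h)=(r-1)h^2+(s-(r-1)h)^2.$$
Let $h_0$ be the largest integer with $\phi(h_0)\le Q-\ell$. Then $h_0=H(1+O(\eta))$. The difference $Q-\ell-\phi(h_0)$ is nonnegative, even and $O(H)$. By Lagrange's four-square theorem it equals $2\sum_{i=1}^4x_i^2$, with integers $x_i=O(\sqrt H)$.

Give eight X-hops the values $h_0\pm x_i$, and the other X-hops the value $h_0$. Give the remaining hop the value $s-(r-1)h_0$. ∎

Let $\beta^*$ be the multiset of letters in this sequence. Set
$$L=(J+1)\ell\asymp\eta^3H^6,\qquad P=(J+1)M+J=O(H^5).$$
Then $\beta^*$ has $rJ$ hops and $L$ shears, and $\lambda^*:=\lambda_{\beta^*}=|k_{\beta^*}|^2\asymp H^6$.

### 3.2. Initial data and trees

Call a multiset without the seed *small* if $j<r^2$, and *big* otherwise. For nonempty $\beta\subset\beta^*$, define $w_\beta(t)\perp k_\beta$ recursively by
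$$w_\beta'+|k_\beta|^2w_\beta=\sum_{\beta'+\beta''=\beta}\mathbb P_{k_\beta}\big[(w_{\beta'}\cdot k_{\beta''})w_{\beta''}\big].\tag{3.5}$$
Here $\mathbb P_k$ projects onto $k^\perp$. If the right side is $\sum_\lambda p_\lambda(t)e^{-\lambda t}$, then
$$w_\beta=c_\beta e^{-|k_\beta|^2t}+\sum_\lambda e^{-\lambda t}I_{|k_\beta|^2-\lambda}\,p_\lambda.\tag{3.6}$$
Choose the free constants as follows:

- For a single letter $e$, take $c_e=\zeta_e$.
- For every other small $\beta$, take $c_\beta=0$.
- For all remaining $\beta$, choose $c_\beta$ so that $w_\beta(0)=0$.

Introduce a complex variable $a_e$ for each distinct letter of $\beta^*$, and put
$$u_0(a)=i\sum_{\beta\subset\beta^*}a^\beta w_\beta(0)e^{ik_\beta\cdot x}.$$
Shears do not interact with each other, so this field has mean zero. Equation (3.5) is the recursion for the Taylor coefficients in $a$ of the solution of (1.1). Thus the coefficient of $a^\beta$ in that solution is $iw_\beta(t)e^{ik_\beta\cdot x}$.

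Iterating (3.6) writes $w_\beta$ as a finite sum over unordered binary trees. The leaves carry multisets $\beta'$ that sum to $\beta$, with values $c_{\beta'}$. For a vertex, let $k$ be the total frequency and $j$ the total number of hops of the leaves below it. Put
$$\lambda=\sum_{\text{leaves below}}|k_{\beta'}|^2,\qquad d=|k|^2-\lambda.$$
If its children have values $v,\zeta$ and frequencies $k_1,e$, its value is $I_d\mathcal B(v,\zeta)$, where
$$\mathcal B(v,\zeta)=(\zeta\cdot k_1)v+(v\cdot e)\Big(\zeta-2(\zeta\cdot k_1)\frac{k_1+e}{|k_1+e|^2}\Big).\tag{3.7}$$
This is the projection of $(\zeta\cdot k_1)v+(v\cdot e)\zeta$, and it is understood to be zero for two shears. A factor $\frac12$ is inserted if the two subtrees are identical.

A tree contributes its root value times $e^{-\lambda t}$. We discard trees of value zero.

**Lemma 6.** There is $\rho>0$, independent of $H$, such that $64\|u_0(a)\|_0<1/12$ whenever $|a_e|\le\rho^{|e|^2}$ for all $e$.

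*Proof.* Only the seed and the small multisets contribute to $u_0(a)$. In a tree for a small $\beta$, all leaves are letters, and $d\in r^{-2}\mathbb Z$ by (3.1). In the polynomial norm $\|\sum p_it^i\|=\sum(2r^2)^ii!\,|p_i|$, every such $I_d$ has norm at most $2r^2$.

Attaching a shear costs a further factor at most $r^2$, since $0\le K<r^2$. There are fewer than $r^2$ other internal vertices. Each costs a further factor at most $\lambda_\beta2^{\lambda_\beta}$, because total frequencies and degrees are at most $\lambda_\beta$.

So every tree has norm at most $C^{\lambda_\beta}$. There are at most $4^m$ ordered binary trees with $m$ leaves. Hence
$$\|u_0(a)\|_0\le\sum_{m\ge1}\Big(4\sum_{e\in\frac1{64}\mathbb Z^3,\ |e|\ge1}(C\rho)^{|e|^2}\Big)^m,$$
and this tends to zero with $\rho$. ∎

### 3.3. The trees with the most resonances

Call a vertex *on-shell* if $d=0$. Every leaf is on-shell. A *resonance* is an on-shell internal vertex. The degree in $t$ of a tree's value is at most its number of resonances.

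The vertices containing the seed form a path, the *spine*. All other vertices are *side* vertices.

**Lemma 7.** A tree for $\beta^*$ with on-shell root has at most $P$ resonances. If it has exactly $P$, then all its leaves are letters, and its spine has the form (3.4) with $J$ balanced blocks. Within a block, hops may be joined to each other before they join the spine.

*Proof.* By (3.1), at every vertex
$$r^2d\equiv F(\text{vertex})-\sum_{\text{leaves below}}F(\text{leaf})\pmod{r^2}.\tag{3.8}$$
Letters have $F=0$, and small subtrees have only letters as leaves. In particular, no side vertex with $2\le j<r^2$ is on-shell.

**Step 1: scores.** A *column* is a maximal chain of vertices, other than shear leaves, in which each vertex after the first is obtained by attaching a shear leaf to the preceding one. Along a column, $j,y,K$ are constant. A column is *active* if it contains an on-shell vertex.

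Put $\Lambda=2M+1$. The *score* of a column is
$$\Lambda\cdot\#\{\text{its resonances}\}-\#\{\text{shear leaves attached to it}\}.$$

Suppose consecutive on-shell vertices of a column have first coordinates $b$ and $b'$. Exactly $b'^2-b^2>0$ shears are attached between them. Since $b'-b\in\mathbb Z$ and $2b\in\mathbb Z$, we get $|b'|\ge|b|+1$. So this gap uses at least $2|b|+1$ shears.

On the spine, $b\in\frac12+\mathbb Z$, so the $i$-th gap uses at least $2i$ shears. Thus $p$ gaps contribute at most
$$\sum_{i=1}^p(\Lambda-2i)=M^2-(p-M)^2.$$
The value $M^2$ requires $p=M$, with the $i$-th gap going from $|b|=i-\frac12$ to $|b|=i+\frac12$ in $2i$ shears. That displacement is even, so it equals $\pm2i$. The gaps therefore form a ladder.

Off the spine, the $i$-th gap uses at least $2i-1$ shears, so the gaps contribute at most $M^2+M$. In a column starting at a hop, every on-shell vertex has $|b|>M$, so every gap contributes negatively.

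The first on-shell vertex of a column adds $\Lambda$ if it is internal. We obtain these bounds:

| Column | Score at most | Equality requires |
|---|---|---|
| first spine column | $M^2$ | exactly a ladder |
| other active spine column | $(M+1)^2$ | a resonance, then exactly a ladder |
| big active side column | $2(M+1)^2$ | (not needed) |
| any other column | $0$ | no attached shears |

Let $N_1$ and $N_2$ count the columns of the second and third kinds. If the tree has $P'$ resonances and $L'\le L$ shear leaves, then
$$\Lambda P'-L'\le M^2+(M+1)^2(N_1+2N_2).\tag{3.9}$$
On the other hand,
$$\Lambda P-L=M^2+(M+1)^2J.\tag{3.10}$$

**Step 2: big subtrees lose.** We use two facts, both consequences of $r$ being a power of $2$.

(i) *The solutions of $j^2\equiv c\pmod{r^2}$ lie in two classes modulo $2r$.* If one solution is divisible by $r$, then all are. Otherwise, for two solutions $j,j'$, one of $j\pm j'$ is divisible by $2r$. For if neither were, both would be congruent to $r$ modulo $2r$, forcing $r\mid j$.

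(ii) *The solutions of $j(j-1)\equiv c\pmod{r^2}$ lie in two classes modulo $r^2$.* This holds because one factor of $(j-j')(j+j'-1)$ is odd.

Suppose $g\ge1$ big subtrees are attached to the spine, with $m\ge gr^2$ hops in total. They divide the spine into $g+1$ segments. On each segment, (3.8) fixes $j^2$ modulo $r^2$ at the active columns. Distinct spine columns have distinct $j$, and the total increase of $j$ within the segments is at most $rJ-m$. By (i),
$$N_1\le\frac{rJ-m}{r}+2(g+1)\le J-\frac mr+\frac{4m}{r^2}.$$

The big vertices form a forest with at most $m/r^2$ minimal vertices. Hence fewer than $m/r^2$ of them have two big children. Starting a new path at each vertex of these two kinds splits the forest into at most $2m/r^2$ paths.

Only small subtrees are attached along each path. So (3.8) fixes $j(j-1)$ modulo $r^2$ at its active columns. The total increase of $j$ along all the paths is at most $m$. By (ii),
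$$N_2\le\frac{2m}{r^2}+2\cdot\frac{2m}{r^2}.$$
Since $r=32$,
$$N_1+2N_2\le J-\frac mr+\frac{16m}{r^2}<J.$$
Now (3.9) and (3.10) give $P'<P$.

**Step 3: no big subtrees.** In this case $N_2=0$. Let $j_0$ be the number of hops in the leaf containing the seed. On the spine, $r^2d\equiv j^2-j_0^2\pmod{r^2}$.

The root is on-shell and has $j=rJ$. Hence $r\mid j_0$, and every active spine column has $r\mid j$. Therefore $N_1\le J-j_0/r$, which gives $P'\le P$.

If $P'=P$, then $j_0=0$, $L'=L$, $N_1=J$, and every column attains its bound. Thus all leaves are letters. The spine consists of $J+1$ ladders starting on-shell, separated by groups of $r$ hops with no shears.

In each group, $|\sum h_i|\le M+1$. If a group contains $p$ hops of type Y or Z, Lemma 5 gives $\sum h_i=H(r(1-p)+O(\eta))$. So $p=1$, and the group is a balanced block. ∎

### 3.4. These trees do not cancel

**Lemma 8.** The coefficient of $t^Pe^{-\lambda^*t}$ in $w_{\beta^*}$ has modulus at least $H^L/(2\,P!)$.

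*Proof.* Only the extremal trees of Lemma 7 contribute. To compute the leading coefficient of such a tree, replace $I_d$ by $1/d$ whenever $d\ne0$. The $P$ resonances all lie on the spine, so their integrations together give $1/P!$.

Group the trees by their sequence of blocks, each block being regarded as a multiset. By Lemma 5, at least one sequence occurs. For a fixed sequence, the internal arrangements of the different blocks can be summed independently.

In every such sequence, $K=K_0+O(\eta H^3)$. For either block type, (3.2), (3.3) and the sizes of the hops then force $y=y_*(1+O(\eta))$. Also $b=O(H)$ along the spine.

A spine value $v\perp k$ is determined by $(v_1,v_2)$. We regard each operation as a real $2\times2$ matrix, using the norm
$$|v|_*=H|v_1|+|v_2|.$$
On the spine, $|v_3|=O(|v|_*/H)$ and $|k|_*/|k|^2=O(H^{-4})$.

**Ladders.** In the $i$-th run, the nonzero denominators are
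$$d=(i-\tfrac12-l)^2-(i-\tfrac12)^2-l=-l(2i-l),\qquad1\le l<2i.$$
Their product over a ladder has sign $(-1)^M$ and modulus at most $M^{2\ell}$.

By (3.7), attaching the shear $(\epsilon,0,0)$ acts as $K$ times the map
$$v_1'=\frac{|k|^2-1}{|k'|^2}v_1,\qquad v_2'=v_2-\frac{2\epsilon y}{|k'|^2}v_1,\qquad k'=k+(\epsilon,0,0).$$
This map multiplies $|k|^2v_1$ by $1+O(H^{-6})$. A ladder has $O(H^2)$ steps, and $|k|^2$ varies along it by $O(H^2)$. So both $v_1$ and $|k|^2$ stay within factors $1+O(H^{-4})$ of their initial values.

Since $\sum\epsilon=O(H)$ over a ladder, the total change in $v_2$ is $O(H^{-3}|v_1|)=O(H^{-4}|v|_*)$. A ladder therefore acts as
$$(-1)^M\chi\,(I+O(H^{-4})),\qquad\chi\ge(K_0/M^2)^\ell\ge H^\ell.$$

**Blocks attached one hop at a time.** Put $\theta=(r-1)/(r+1)$, so that $2y/r=H^2(\theta+O(\eta))$. Consider an intermediate spine vertex of a block. If only $i$ X-hops have been attached, computing from the on-shell start of the block gives
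$$d=H^2\big(i(i-1+\theta)+O(\eta)\big).$$
If only $i$ X-hops remain to be attached, computing from the on-shell end gives
$$d=H^2\big(i(i+1-\theta)+O(\eta)\big).$$
One of these cases always applies, with $1\le i<r$. All these denominators are positive and $\asymp H^2$.

For an X- or Y-hop, $|v\cdot e|=O(|v|_*)$ and $|\zeta_e|_*=0$. So (3.7) acts as $K(I+O(H^{-4}))$.

For a Z-hop, $|v\cdot e|=O(H|v|_*)$, $|\zeta_e|_*=O(1/H)$ and $\zeta_e\cdot k=K+O(H)>0$. So (3.7) acts as $(\zeta_e\cdot k)(I+O(H^{-3}))$.

Summing over the orders of attachment gives $\chi(I+O(H^{-4}))$ for a Y-block and $\chi(I+O(H^{-3}))$ for a Z-block. In both cases
$$\chi\asymp K^rH^{-2(r-1)},\qquad\text{so that }\chi\ge1.$$

**Other arrangements of a block.** X- and Y-hops do not interact with each other. The only remaining possibility is that a Z-hop absorbs some X-hops before joining the spine.

After it absorbs $i$ of them, the side denominator is $H^2(i(i+1-2r)+O(\eta))$, which has modulus $\asymp H^2$. The side frequency has length $\asymp H$ and third coordinate $1$. Leaving out denominators, (3.7) preserves the bounds
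$$|\zeta_1|+|\zeta_2|=O(1/H),\qquad\zeta_3=O(1)$$
on the side value over these boundedly many steps. Attaching the result to the spine therefore has norm $O(K)$.

Such an arrangement has at most $r-1$ spine vertices and exactly $r-1$ nonzero denominators. Its norm is $O(K^{r-1}H^{-2(r-1)})=O(\chi H^{-3})$. There are boundedly many arrangements, so they are absorbed in the error term for a Z-block.

**Multiplying the factors.** The relative errors along any sequence sum to
$$O(JH^{-4})+O(\eta H^3\cdot H^{-3})=O(\eta).$$
Hence each sequence contributes
$$\frac{(-1)^{M(J+1)}}{P!}\,\chi\,(I+O(\eta))\binom01,\qquad\chi\ge H^L.$$
Fix $\eta$ small enough that the error matrix has norm at most $\frac12$. The second components of all contributions then have the same sign, and each has modulus at least $H^L/(2\,P!)$. ∎

*Proof of Proposition 4.* The rescaling $u\mapsto64u(64x,64^2t)$ gives solutions on $\mathbb T^3$. By Lemma 6, their data lie in $\mathcal D$ on the polydisc $|a_e|\le\rho^{|e|^2}$. Put $n=64^2\lambda^*$, an integer $\asymp H^6$.

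The remainder estimates of Proposition 3 are uniform on this polydisc. By Cauchy's formula, the asymptotic expansion therefore commutes with taking the coefficient of $a^{\beta^*}$.

Lemma 8 and Cauchy's inequality now give a point $a$ at which the coefficient of $t^P$ in $q_n$ has norm at least $\rho^{\lambda^*}H^L/(2\,P!)$. The logarithm of this quantity is
$$L\log H-O(H^6)-O(H^5\log H)\ge c\,n\log n$$
for large $H$. ∎

## 4. Proof of Theorem 2

Define
$$\mathcal M_n(u_0)=\max_{0\le t\le1}\|q_n(t;u_0)\|_0,\qquad
\Gamma(U)=\limsup_{n\to\infty}\frac{\log\sup_U\mathcal M_n}{n\log n},\qquad\gamma=\Gamma(\mathcal D).$$
For polynomials of degree less than $n$, the largest coefficient norm and the maximum on any fixed interval are comparable within factors $C^n$. Propositions 3 and 4 thus give $0<\gamma\le1$.

Uniqueness of the expansion gives
$$q_n(t;S(T)u_0)=e^{-nT}q_n(t+T;u_0).$$
So $\Gamma$ is unchanged by a fixed time shift. Every Leray–Hopf solution enters $\mathcal D$, which proves (a).

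For (b), we use the standard analytic dependence on data for semilinear parabolic equations (see [He, Chapter 3]). For $u_*\in\mathcal R$ and $T>0$, the map $S(T)$ extends holomorphically from a complex $H^1$-neighbourhood of $u_*$ into $H^2$.

Since $\|u\|_0\le C\|u\|_{H^2}$, some such neighbourhood is mapped into $\mathcal D$ when $T$ is large. On that neighbourhood all the $q_n$ are holomorphic, and $\Gamma\le\gamma$.

The open set $\mathcal R$ is connected, because every trajectory in it tends to $0\in\mathcal R$. The set $\Omega=\mathcal R\cap G$ is open in $G$. It is also connected, since the vertices of a polygonal path in $\mathcal R$ can be approximated by points of $G$.

**Step 1: every real ball in $\Omega$ has $\Gamma\ge\gamma$.** Call a point of $\Omega$ *tame* if some real ball around it has $\Gamma<\gamma$. The tame points form an open set.

Let $u_*\in\Omega$ lie in its closure. Choose a complex $G$-ball $\mathbb B(u_*,\delta)$ on which the $q_n$ are holomorphic and $\Gamma\le\gamma$. Choose a tame point $u_1$ within $\delta/8$ of $u_*$, and a real ball $U\subset\mathbb B(u_*,\delta)$ around $u_1$ with $\Gamma(U)<\gamma$.

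For real $f_1,f_2\in G$ of norm at most $\delta/4$, consider
$$(z_1,z_2)\mapsto q_n(t;u_1+z_1f_1+z_2f_2),\qquad|z_1|,|z_2|<\tfrac32.$$
The data lie in $\mathbb B(u_*,\delta)$. They lie in $U$ when $z_1,z_2$ belong to a fixed small real interval around zero.

Apply the two-constants theorem in each variable, and evaluate at $(z_1,z_2)=(1,i)$. This gives $\omega\in(0,1)$, independent of $n,t,f_1,f_2$, such that
$$\sup_{\mathbb B(u_*,\delta/8)}\mathcal M_n\le\Big(\sup_U\mathcal M_n\Big)^\omega\Big(\sup_{\mathbb B(u_*,\delta)}\mathcal M_n\Big)^{1-\omega}.$$
Thus $\Gamma(\mathbb B(u_*,\delta/8))<\gamma$. In particular, the tame set is closed in $\Omega$.

If the tame set were nonempty, it would be all of $\Omega$. The argument just given would then produce a complex $G$-ball around $0$ with $\Gamma<\gamma$. By (2.2), that ball contains $S(T)\mathcal D$ for large $T$, whereas $\Gamma(S(T)\mathcal D)=\gamma$. So there are no tame points.

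**Step 2: the generic set.** By Step 1, each of the open sets
$$\bigcup_{n\ge m}\{u_0\in\Omega:\mathcal M_n(u_0)>n^{(\gamma-1/m)n}\},\qquad m\ge1,$$
is dense in $\Omega$. By Baire's theorem, their intersection is a dense $G_\delta$ set. Each of its points satisfies $\Gamma(\{u_0\})=\gamma$.

**Step 3: every time.** Let $u_0$ lie in this set, and suppose (1.4) is strict at some $t_0$. The Fourier support of $q_m$ lies in $|k|\le m$. Hence, for some $0<\gamma'<\gamma$,
$$\|q_m(t_0)\|_0\le Cm^{\gamma'm}\qquad(m\ge1).$$
We now grade the terms by an extra parameter, as in the extended Navier–Stokes system of [FHOZ1]. There is $c>0$, independent of $n$, such that
$$W(z)=\sum_{m=1}^nz^mq_m(t_0)\in\mathcal D\qquad\text{for }|z|\le cn^{-\gamma'}.$$

For $m\le n$, the coefficient of $z^m$ in $S(s)W(z)$ equals $e^{-ms}q_m(t_0+s)$. Indeed, by (2.3), both families solve the same triangular system with the same initial values. Cauchy's inequality and (2.2) give
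$$\|q_n(t_0+s)\|_0\le(e/c)^nn^{\gamma'n}\qquad(0\le s\le1).$$
Therefore $\Gamma(\{u_0\})\le\gamma'$, a contradiction. Equality holds in (1.4) at every time.

Finally, suppose (1.2) converged in distributions at some time $t$. Its terms would then be bounded in some space $H^{-p}$. By the Fourier support bound, $\|q_n(t)\|_{L^2}\le Cn^pe^{nt}$. This contradicts equality in (1.4), since $\gamma>0$. ∎
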